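\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\e{\varepsilon}
\def\1{\mathbf{1}}
\def\He{\mathrm{He}}

\title{A short proof of the Hermite limit for random oscillatory integrals and for the one-dimensional corrector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lechiheb, Nourdin, Zheng and Haouala deduced from Taqqu's non-central limit theorem that, in a one-dimensional medium with long-range dependence, the rescaled homogenization error converges to an integral against a Hermite process. We give a short proof that assumes no such limit theorem. The oscillatory integrals are shown to converge in mean square by computing one variance and one covariance. An exact formula for the error then gives the homogenization result, with no remainder to estimate.
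\end{abstract}

\section{Main results}

\subsection{Random oscillatory integrals}

We work in the setting of \cite{LNZH}, which goes back to \cite{Taqqu79}. Its data are the following.
\begin{itemize}
\item[1.] An integer $m\geq1$ and a number $H_0\in(1-\frac1{2m},1)$. We put $H=1+m(H_0-1)$, so that $\frac12<H<1$.
\item[2.] A measurable function $L:(0,\infty)\to(0,\infty)$ that varies slowly at infinity.
\item[3.] A kernel $e\in L^2(\R)$ satisfying
\begin{itemize}
\item[(A1)] $\int_\R e(u)^2\,du=1$;
\item[(A2)] $e(u)\sim C_0u^{H_0-\frac32}L(u)$ as $u\to+\infty$, where $C_0^{-2}=\int_0^\infty(u+u^2)^{H_0-\frac32}du$;
\item[(A3)] $\int_{-\infty}^0|e(u)e(x+u)|\,du=o\big(x^{2H_0-2}L(x)^2\big)$ as $x\to+\infty$.
\end{itemize}
\item[4.] A function $\Phi\in L^2(\R,\nu)$ of Hermite rank $m$, where $\nu$ is the standard Gaussian law. That is, $\Phi=\sum_{n\geq m}\frac{V_n}{n!}\He_n$ with $V_m\neq0$, the $\He_n$ being the monic Hermite polynomials.
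\end{itemize}
Conditions (A1) and (A2) are (3a) and (3c) of \cite{LNZH}, and (A3) is the case $y=1$ of their (3d). Their other assumptions on $e$ and $L$ will not be needed.

Given a two-sided Brownian motion $W$, let $g$ be a jointly measurable version of the stationary Gaussian process
\[
g(x)=\int_\R e(x-\xi)\,dW_\xi ,
\]
and set
\[
d(x)=\kappa\,x^HL(x)^m,\qquad \kappa=\sqrt{\frac{m!}{H(2H-1)}} .
\]
We write $Z$ for the Hermite process of order $m$ and index $H$ built on a two-sided Brownian motion $B$; see Section~\ref{sec:Z}.

\begin{theorem}\label{thm:osc}
For every bounded measurable $h:[0,1]\to\R$,
\[
M_h^\e:=\frac1{\e d(1/\e)}\int_0^1\Phi\big(g(x/\e)\big)h(x)\,dx
\ \longrightarrow\ M_h^0:=\frac{V_m}{m!}\int_0^1h\,dZ
\]
in law as $\e\downarrow0$. If, for each $\e$, one takes $W_\xi=\e^{-1/2}B_{\e\xi}$, the convergence holds in $L^2(\Omega)$.
\end{theorem}

\subsection{The corrector problem}

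Let $a^*>0$, and let $a$ be a positive process of the form
\begin{equation}\label{eq:a}
\frac1{a(x)}=\frac1{a^*}+\Phi\big(g(x)\big).
\end{equation}
Since $\Phi$ is centred, $a^*=1/\E[1/a(0)]$. For $f\in L^1(0,1)$ and $b\in\R$, consider the problem
\[
-\big(a(x/\e)\,(u^\e)'(x)\big)'=f(x)\ \text{ on }(0,1),\qquad u^\e(0)=0,\quad u^\e(1)=b,
\]
and its homogenized counterpart, in which $a(x/\e)$ is replaced by $a^*$. Almost surely $1/a$ is locally integrable. With $F(x)=\int_0^xf$, the two solutions are therefore the continuous functions
\begin{equation}\label{eq:sol}
u^\e(x)=\int_0^x\frac{c^\e-F(y)}{a(y/\e)}\,dy,\qquad
\bar u(x)=\int_0^x\frac{c^*-F(y)}{a^*}\,dy .
\end{equation}
Here $c^*=a^*b+\int_0^1F$, and the random constant $c^\e$ is determined by $u^\e(1)=b$.

\begin{theorem}\label{thm:main}
As $\e\downarrow0$, in law in $C([0,1])$ with the supremum norm,
\[
\left\{\frac{u^\e(x)-\bar u(x)}{\e d(1/\e)}\right\}_{x\in[0,1]}
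\Longrightarrow
\left\{\frac{V_m}{m!}\int_0^1\big(\1_{[0,x]}(y)-x\big)\big(c^*-F(y)\big)\,dZ(y)\right\}_{x\in[0,1]} .
\]
\end{theorem}

The integrand is the kernel called $F(x,y)$ in \cite{LNZH}. Thus Theorems~\ref{thm:osc} and~\ref{thm:main} contain the two main theorems of that paper, where $h$ and $f$ are continuous and $a$ is bounded away from $0$ and $\infty$. The Hermite ranks $1$ and $2$ had been treated before by Bal, Garnier, Motsch and Perrier \cite{BGMP} and by Gu and Bal \cite{GB}. For short-range media, Nualart and Zheng \cite{NZ} already allowed integrable $f$ and dispensed with uniform ellipticity.

The contribution of this note is the proof. In \cite{LNZH}, Theorem~\ref{thm:osc} is obtained by approximation from Taqqu's theorem \cite{Taqqu79}, which is essentially the case where $h$ is an indicator. The usual proofs of such non-central limit theorems, from \cite{DM,Taqqu79} to the recent \cite{DRZ}, have two stages: a reduction from $\Phi$ to $\He_m$, and a proof that kernels in $m$ variables converge in $L^2$. We need neither stage. We compute the variance of $M^\e_h$ and its covariance with $\He_m(N)$, where $N$ is a Wiener integral. This covariance ignores all other Hermite components of $\Phi$, and it involves only a convolution in one variable. To reach Theorem~\ref{thm:main}, the paper \cite{LNZH} follows \cite{GB} in expanding the corrector and proving that two remainders are negligible. We use the exact formula \eqref{eq:exact} instead.

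The individual tools are classical. Rescaling the Brownian motion is part of Taqqu's method, and Gehringer and Li \cite{GL} state mean-square convergence to Hermite processes for functionals of the fractional Ornstein--Uhlenbeck process. Testing against $\He_m(N)$ amounts to using the $S$-transform of white noise analysis \cite{HKPS} in a single chaos. Passing from weak convergence and convergence of norms to strong convergence is the Radon--Riesz argument. As in \cite{LNZH}, tightness comes from Kolmogorov's criterion.

\subsection{Plan of the paper}

Section~2 recalls the textbook facts that we use and draws two consequences from (A1)--(A3). Both theorems are proved in Section~3.

\section{Preliminary results}

\subsection{Gaussian facts}

The following can be found in \cite[Chapter 2]{NP}. If $N,N'$ are jointly Gaussian standard variables with correlation $r$, then $\E[\He_j(N)\He_n(N')]=\delta_{jn}\,n!\,r^n$. Hence
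\begin{equation}\label{eq:mehler}
\E[\Phi(N)\Phi(N')]=\sum_{n\geq m}\frac{V_n^2}{n!}r^n,\qquad
\E[\Phi(N)\He_m(N')]=V_mr^m .
\end{equation}
Write $B(\varphi)=\int_\R\varphi\,dB$, and let $I_m$ be the $m$-fold Wiener--It\^o integral with respect to $B$, that is, $m!$ times the iterated integral. For symmetric $v,w\in L^2(\R^m)$ and for $\varphi$ of norm one in $L^2(\R)$,
\begin{equation}\label{eq:ito}
\E[I_m(v)I_m(w)]=m!\,\langle v,w\rangle,\qquad I_m(\varphi^{\otimes m})=\He_m\big(B(\varphi)\big).
\end{equation}
By polarization, the powers $\varphi^{\otimes m}$ with $\varphi\in C_c(\R)$ span a dense subspace of the symmetric functions in $L^2(\R^m)$. So every $I_m(v)$ lies in the closed linear span, in $L^2(\Omega)$, of
\[
\mathcal T=\big\{\He_m(B(\varphi)):\ \varphi\in C_c(\R),\ \|\varphi\|_{L^2}=1\big\}.
\]

\subsection{The Hermite process and its Wiener integral}\label{sec:Z}

Let $k(u)=C_0u^{H_0-\frac32}$ for $u>0$, and $k(u)=0$ for $u\leq0$. The choice of $C_0$ gives
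\begin{equation}\label{eq:kk}
\int_\R k(s-\xi)k(t-\xi)\,d\xi=|s-t|^{2H_0-2}\qquad(s\neq t).
\end{equation}
For bounded measurable $h$ on $[0,1]$, put $v_h(\xi_1,\dots,\xi_m)=\int_0^1h(s)\prod_{i=1}^mk(s-\xi_i)\,ds$. By \eqref{eq:kk} and Fubini's theorem,
\begin{equation}\label{eq:vh}
\|v_h\|^2=\int_0^1\!\!\int_0^1h(s)h(t)|s-t|^{2H-2}\,ds\,dt<\infty,\qquad
\langle v_h,\varphi^{\otimes m}\rangle=\int_0^1h\,(k*\varphi)^m
\end{equation}
for $\varphi\in C_c(\R)$. The Hermite process of \cite{LNZH,Taqqu79} is $Z(x)=\kappa^{-1}I_m(v_{\1_{[0,x]}})$, $x\in[0,1]$. The integral against $Z$ is defined on step functions by linearity and extended by continuity for the norm $h\mapsto\|v_h\|$; see \cite{MT}. Consequently
\begin{equation}\label{eq:Z}
\int_0^1h\,dZ=\kappa^{-1}I_m(v_h).
\end{equation}

\subsection{Rescaling a regularly varying function}

\begin{lemma}\label{lem:rv}
Let $\psi:(0,\infty)\to\R$ be measurable, with $\psi(t)\sim c\,t^{-\beta}\ell(t)$ at infinity, where $c,\beta>0$ and $\ell$ is slowly varying. Let $p\geq1$. As $T\to\infty$, the function $\psi_T(u)=\psi(Tu)/(T^{-\beta}\ell(T))$ converges to $cu^{-\beta}$
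\begin{itemize}
\item[(i)] uniformly on compact subsets of $(0,\infty)$;
\item[(ii)] in $L^p(0,A)$ for all $A>0$, if $p\beta<1$ and $|\psi|^p$ is integrable on bounded intervals;
\item[(iii)] in $L^p(1,\infty)$, if $p\beta>1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the uniform convergence theorem \cite[Theorem 1.2.1]{BGT}: $\ell(Tu)/\ell(T)\to1$ uniformly for $u$ in compact subsets of $(0,\infty)$. In cases (ii) and (iii) respectively, Karamata's theorem \cite[Propositions 1.5.8 and 1.5.10]{BGT} states that, as $t\to\infty$,
\[
\int_0^t|\psi|^p\sim\frac{t|\psi(t)|^p}{1-p\beta},\qquad
\int_t^\infty|\psi|^p\sim\frac{t|\psi(t)|^p}{p\beta-1}.
\]
Taking $t=AT$, respectively $t=T$, shows that the $L^p$ norm of $\psi_T$ tends to that of $cu^{-\beta}$. Pointwise convergence together with convergence of the norms implies convergence in $L^p$ (the Riesz--Scheff\'e lemma).
\end{proof}

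\subsection{The kernel and the covariance at large scales}

From now on $T=1/\e$. Put $R_\Phi(x)=\E[\Phi(g(0))\Phi(g(x))]$ and
\[
\sigma_T=T^{H_0-1}L(T),\qquad
k_T(u)=\frac{T^{1/2}e(Tu)}{\sigma_T},\qquad
\rho_T(u)=\frac{R_\Phi(Tu)}{\sigma_T^{2m}} .
\]
Note that $\sigma_T\to0$ and $\e d(1/\e)=\kappa\sigma_T^m$.

\begin{lemma}\label{lem:lim}
As $T\to\infty$,
\begin{itemize}
\item[(i)] $k_T\to k$ in $L^1(-A,A)$ for every $A>0$;
\item[(ii)] $\rho_T(u)\to\frac{V_m^2}{m!}u^{2H-2}$ in $L^p(0,1)$ whenever $1\leq p<\frac1{2-2H}$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:rv} applies to $\psi=e$ with $\beta=\frac32-H_0\in(\frac12,1)$. It gives $k_T\to k$ locally uniformly on $(0,\infty)$, in $L^1(0,A)$, and in $L^2(1,\infty)$. Moreover, for fixed $y>0$, condition (A3) at $x=Ty$ gives
\begin{equation}\label{eq:neg}
\int_{-\infty}^0|k_T(u)k_T(y+u)|\,du=o\big(\sigma_{Ty}^2/\sigma_T^2\big)=o(1).
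\end{equation}

(i) Take $y=A+1$ in \eqref{eq:neg}. For large $T$ and all $u\in(-A,0)$ we have $k_T(y+u)\geq\frac12k(A+1)>0$. Hence $\int_{-A}^0|k_T|\to0$, as required.

(ii) The covariance $R(x)=\E[g(0)g(x)]$ satisfies
\[
\frac{R(T)}{\sigma_T^2}=\int_\R k_T(u)k_T(1+u)\,du\ \longrightarrow\ \int_0^\infty k(u)k(1+u)\,du=1 .
\]
Indeed, the integral over $(-\infty,0)$ tends to zero by \eqref{eq:neg}. On $(0,1)$ the first factor converges in $L^1$ and the second uniformly. On $(1,\infty)$ both converge in $L^2$.

By \eqref{eq:mehler}, $R_\Phi=\frac{V_m^2}{m!}R^m+O(|R|^{m+1})$, so $R_\Phi(T)\sim\frac{V_m^2}{m!}T^{2H-2}L(T)^{2m}$. Since $R_\Phi$ is bounded, Lemma~\ref{lem:rv}(ii) applies to it.
\end{proof}

\section{Proofs of the main results}

Laws do not depend on which Brownian motion defines $g$. For each $T$ we may therefore take $W_\xi=T^{1/2}B_{\xi/T}$, and then
\begin{equation}\label{eq:coupling}
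g(Tx)=\sigma_T\,B\big(k_T(x-\cdot)\big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:osc}}

Multiplying by $\kappa$ and using \eqref{eq:Z}, we must show that
\[
S_T:=\sigma_T^{-m}\int_0^1h(x)\Phi\big(g(Tx)\big)\,dx\ \longrightarrow\ S:=\frac{V_m}{m!}I_m(v_h)
\quad\text{in }L^2(\Omega).
\]

\medskip\noindent{\bf (a) The variance.}
By Lemma~\ref{lem:lim}(ii) with $p=1$, followed by \eqref{eq:vh} and \eqref{eq:ito},
\[
\E[S_T^2]=\int_0^1\!\!\int_0^1h(s)h(t)\rho_T(|s-t|)\,ds\,dt
\ \longrightarrow\ \frac{V_m^2}{m!}\|v_h\|^2=\E[S^2].
\]

\medskip\noindent{\bf (b) The covariance.}
Let $X=\He_m(B(\varphi))\in\mathcal T$. By \eqref{eq:coupling}, the standard Gaussian variables $g(Tx)$ and $B(\varphi)$ have correlation $\sigma_T(k_T*\varphi)(x)$. Since $\varphi$ is bounded and compactly supported, Lemma~\ref{lem:lim}(i) shows that $k_T*\varphi$ converges uniformly on $[0,1]$ to the bounded function $k*\varphi$. The second identity in \eqref{eq:mehler}, followed by \eqref{eq:vh} and \eqref{eq:ito}, now gives
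\[
\E[S_TX]=V_m\int_0^1h\,(k_T*\varphi)^m\ \longrightarrow\ V_m\int_0^1h\,(k*\varphi)^m=\E[SX].
\]

\medskip\noindent{\bf (c) Conclusion.}
By (a), $S_T$ is bounded in $L^2(\Omega)$ for large $T$. So the convergence in (b) extends to every $X$ in the closed linear span of $\mathcal T$, and in particular to $X=S$. Therefore
\[
\E[(S_T-S)^2]=\E[S_T^2]-2\,\E[S_TS]+\E[S^2]\longrightarrow0 .\tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{thm:main}}

For bounded measurable $h$ and $x\in[0,1]$, write
\[
Y_h^\e(x)=\frac1{\e d(1/\e)}\int_0^x\Phi\big(g(y/\e)\big)h(y)\,dy,\qquad
Y_h(x)=\frac{V_m}{m!}\int_0^xh\,dZ .
\]

\medskip\noindent{\bf (a) Convergence of $Y_h^\e$ in $C([0,1])$.}
Theorem~\ref{thm:osc}, applied to $h\1_{[0,x]}$, gives $Y_h^\e(x)\to Y_h(x)$ in $L^2(\Omega)$ for each $x$. Hence the finite-dimensional distributions converge. Fix $p$ with $1<p<\frac1{2-2H}$. For $0\leq x<y\leq1$, H\"older's inequality and Lemma~\ref{lem:lim}(ii) give
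\[
\E\big[|Y_h^\e(y)-Y_h^\e(x)|^2\big]
\leq\frac{2\|h\|_\infty^2}{\kappa^2}\,(y-x)\int_0^{y-x}|\rho_T|
\leq C\,(y-x)^{2-1/p},
\]
with one constant $C$ for all small $\e$. Since $2-1/p>1$ and $Y_h^\e(0)=0$, Kolmogorov's criterion \cite[Corollary 16.9]{Kal} gives tightness. Thus $Y_h$ has a continuous version, and $Y_h^\e\Rightarrow Y_h$ in $C([0,1])$.

\medskip\noindent{\bf (b) An exact formula.}
Now take $h=c^*-F$. By \eqref{eq:a} and \eqref{eq:sol},
\[
u^\e(x)-\bar u(x)=\e d(1/\e)\,Y_h^\e(x)+(c^\e-c^*)\int_0^x\frac{dy}{a(y/\e)} .
\]
The left side vanishes at $x=1$. Using this to eliminate $c^\e-c^*$, we obtain
\begin{equation}\label{eq:exact}
\frac{u^\e(x)-\bar u(x)}{\e d(1/\e)}=Y_h^\e(x)-\theta^\e(x)\,Y_h^\e(1),
\qquad
\theta^\e(x)=\frac{\int_0^xa(y/\e)^{-1}dy}{\int_0^1a(y/\e)^{-1}dy}.
\end{equation}

\medskip\noindent{\bf (c) Conclusion.}
By \eqref{eq:a}, $\int_0^xa(y/\e)^{-1}dy=x/a^*+\e d(1/\e)\,Y_1^\e(x)$. Here $\e d(1/\e)\to0$, and $Y_1^\e$ converges in law in $C([0,1])$ by (a) for the constant function $1$. Hence $\sup_x|\theta^\e(x)-x|\to0$ in probability. By (a), Slutsky's lemma and the continuous mapping theorem, the process in \eqref{eq:exact} converges in law in $C([0,1])$ to $x\mapsto Y_h(x)-xY_h(1)$. This is the limit stated in Theorem~\ref{thm:main}. \hfill$\square$

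\end{document}
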